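\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\ff}{\mathfrak f}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

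\title{Spatial Schauder Estimates for Fully Nonlinear Backward Stochastic Partial Differential Equations, and the Failure of the Evans--Krylov Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the uniform Schauder estimate of Li, Tang, and Ye for linear backward stochastic partial differential equations on the torus to fully nonlinear equations on $\R^n$, and strengthen it to a conditional estimate for every moment $p>1$. The nonlinearity may involve one row of the Hessian, or one linear function of the Hessian, or the whole Hessian with a small Lipschitz constant. Neither convexity nor continuity in time is required, and every equation in one space dimension with linear dependence on the martingale integrand is covered for small H\"older exponents. The extension to all convex nonlinearities is false: for Pucci's operator in the plane, we construct a uniformly smooth random terminal datum that admits no Schauder solution with any exponent. As an application, we obtain classical solvability for stochastic Hamilton--Jacobi--Bellman equations with a controlled diffusion coefficient.
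\end{abstract}
\noindent\textbf{Keywords:} backward stochastic partial differential equation, Schauder estimate, fully nonlinear equation, Evans--Krylov theorem, stochastic Hamilton--Jacobi--Bellman equation.

\section{Introduction}\label{sec:intro}
This paper concerns backward stochastic partial differential equations (BSPDEs) of the form
\begin{equation}\label{eq:full}
\left\{
\begin{aligned}
&-du=\bigl[a:D^2u+\sigma:Dv+\gamma\cdot v+H(t,x,u,Du,D^2u)\bigr]dt-v\cdot dW_t,\\
&u(T,x)=g(x),\qquad (t,x)\in[0,T]\times\R^n.
\end{aligned}
\right.
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion, $a:D^2u=a^{ij}\partial_{ij}u$, and $\sigma:Dv=\sigma^{ik}\partial_iv^k$. The coefficients, the nonlinearity $H$, and the datum $g$ are random. The choice $H=b\cdot Du+cu+f$ gives the general linear equation.

Such equations were introduced into stochastic control by Peng~\cite{Peng}, as Hamilton--Jacobi--Bellman (HJB) equations for problems with random coefficients. He solved the semilinear case, in which the diffusion is not controlled. A controlled diffusion makes the equation fully nonlinear. For that case Qiu constructed weak solutions for a special class~\cite{Qiu17} and developed a viscosity theory~\cite{Qiu18}, which now includes uniqueness for random diffusion coefficients~\cite{Qiu26}. We know of no Schauder theory for fully nonlinear BSPDEs.

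For deterministic parabolic equations, the Evans--Krylov theorem~\cite{Evans,Krylov} gives $C^{2+\alpha}$ solutions when the operator is convex or concave. Convexity is not needed in one space dimension (Kruzhkov~\cite{Kruzhkov}; see also~\cite[Chapter~XIV]{Lieberman}), or for operators close to a linear one, by an argument going back to Cordes~\cite{Cordes}.

For linear BSPDEs, Sobolev solvability is well understood; see~\cite{DQT}, and~\cite{XXXY} for smooth unbounded coefficients. Tang and Wei~\cite{TangWei} proved Schauder estimates in norms that average over $(\omega,t)$ before taking spatial suprema, and Zhao~\cite{Zhao} treated random $a$ when $\sigma=\gamma=0$. Estimates uniform in $(\omega,t)$ were obtained for constant principal coefficients in~\cite[Chapter~4]{CDLL}. The closest work to ours is that of Li, Tang, and Ye~\cite{LTY}. For the general linear equation on the torus, with $a,b,c\in C^\alpha$ and $\sigma,\gamma\in C^{1+\alpha}$, they proved
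\begin{equation}\label{eq:LTY}
\|u\|_{L^\infty_{\omega,t}C_x^{2+\alpha}}\le C\bigl(\|f\|_{L^\infty_{\omega,t}C_x^\alpha}+\|g\|_{L^\infty_\omega C_x^{2+\alpha}}\bigr).
\end{equation}
They also showed that the exponent $1+\alpha$ is sharp, and deduced solvability of semilinear HJB equations. For forward equations, Tang and Ye~\cite{TangYe} have since bounded the moments of $\sup_t\|u_t\|_{C^{2+\alpha}}$.

We improve~\eqref{eq:LTY} in three respects. First, $H$ may be nonlinear in $D^2u$: through $D\partial_eu$ for a fixed direction $e$, or through $B:D^2u$ for a fixed matrix $B$, or in any way with a small Lipschitz constant. Second, the domain is $\R^n$. Third, the data need not be bounded in $\omega$, and the conditional $p$th moment of $\sup_t\|u_t\|_{C^{2+\alpha}}$ is bounded by that of the data for every $p>1$. The last two improvements appear to be new even for the linear equation.

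The statement one would most like to have is a stochastic Evans--Krylov theorem, that is, the same estimate for every convex super-parabolic equation. We disprove it. It fails for the constant-coefficient equation $-du=\M(D^2u)\,dt-v\cdot dW_t$ in the plane, where $\M$ is Pucci's operator and only $g$ is random. It also fails in dimension one as soon as the equation is nonlinear in $v$ or $Dv$.

The Fourier representation used in~\cite{LTY} is tied to linearity. We instead couple the characteristics of~\eqref{eq:full} with those of a frozen equation. The martingale integrand never enters this comparison, and the critical part of the error turns out to be affine in $x$. The counterexample exploits an operation that deterministic equations lack: conditional expectation averages different solutions.

Section~\ref{sec:main} states the results, and Section~\ref{sec:aux} collects auxiliary lemmas. Sections~\ref{sec:frozen} and~\ref{sec:perturb} treat the frozen model and the coupling. Section~\ref{sec:closure} proves the main theorem, Section~\ref{sec:counter} contains the counterexamples, and Section~\ref{sec:hjb} gives the application to control. Three auxiliary proofs are placed in the appendix.

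\section{Main results and proof strategy}\label{sec:main}
\subsection{Functional setting and main theorem}
Let $(\F_t)$ be the augmented filtration of $W$. Set $\E_t:=\E[\,\cdot\mid\F_t]$ and $\|\xi\|_{t,p}:=(\E_t|\xi|^p)^{1/p}$. Doob's inequality gives
\begin{equation}\label{eq:doob}
\Bigl\|\sup_{s\ge t}\|\xi\|_{s,q}\Bigr\|_{t,p}\le C_{p,q}\|\xi\|_{t,p},\qquad 1\le q<p<\infty.
\end{equation}
Fix $0<\alpha<1$. We write $\|\cdot\|_\beta$ for the norm of $C^\beta(\R^n)$ and $[\,\cdot\,]_\beta$ for the H\"older seminorm. Let $\Delta_y\phi:=\phi(\cdot+y)-\phi$. For bounded continuous $\phi$ and $0<\beta<1$, we use the classical equivalence~\cite{Triebel}
\begin{equation}\label{eq:zygmund}
[D^2\phi]_\beta\asymp\sup_{y\ne0}|y|^{-2-\beta}\|\Delta_y^3\phi\|_\infty.
\end{equation}
The last argument of $H$ is $\zeta=(z,q,M)$, with $z\in\R$, $q\in\R^n$, and $M$ a symmetric matrix. We put $\J u:=(u,Du,D^2u)$. All random fields are predictable in $(\omega,t)$ and Borel in the other variables, and $g$ is $\F_T$-measurable.

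\begin{definition}\label{def:solution}
A pair $(u,v)$ is a \emph{Schauder solution} of~\eqref{eq:full} if $u$ is almost surely continuous in $(t,x)$,
\[
\E\sup_{t\le T}\|u_t\|_{2+\alpha}^2+\E\int_0^T\|v_t\|_{H^1(B_R)}^2\,dt<\infty\qquad\text{for every }R,
\]
and the integral form of~\eqref{eq:full} holds in each $L^2(B_R)$, almost surely for all $t$. It is \emph{bounded} if $\sup_t\|u_t\|_{2+\alpha}\in L^\infty(\Omega)$. Solutions on a subinterval are defined in the same way.
\end{definition}

On the torus, bounded Schauder solutions are the solutions of~\cite[Definition~2.1]{LTY}. The map $t\mapsto\|u_t\|_{2+\alpha}$ is lower semicontinuous, so its supremum can be taken over rational times.

\begin{assumption}\label{ass:basic}
There are constants $K,\lambda>0$ and a predictable process $\ff\ge0$ such that the following hold for all $\omega$ and all values of the variables.
\begin{enumerate}
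\renewcommand{\labelenumi}{(\roman{enumi})}
\item $a=a^\top$ and $\|a_t\|_\alpha+\|\sigma_t\|_{1+\alpha}+\|\gamma_t\|_{1+\alpha}\le K$.
\item $|H(t,x,\zeta)-H(t,x,\zeta')|\le K|\zeta-\zeta'|$ and $\|H(t,\cdot,\zeta)\|_\alpha\le\ff_t+K|\zeta|$.
\item $A:=a-\frac12\sigma\sigma^\top\ge\lambda I$, and for every matrix $N\ge0$,
\[
A:N+H(t,x,z,q,M+N)-H(t,x,z,q,M)\ge\lambda\tr N.
\]
\item $\Xi_0\in L^2(\Omega)$, where $\Xi_t:=\|g\|_{2+\alpha}+\esssup_{t\le s\le T}\ff_s$.
\end{enumerate}
\end{assumption}

The next assumption involves two constants, $\delta_0=\delta_0(n,\lambda,K,\alpha)>0$ and $\alpha_0=\alpha_0(n,\lambda,K)\in(0,1)$, which are fixed in Section~\ref{sec:frozen}.

\begin{assumption}\label{ass:structure}
One of the following holds.
\begin{enumerate}
\item[(S1)] $H$ is Lipschitz in $M$ with constant $\delta_0$, and $\alpha\in(0,1)$ is arbitrary.
\item[(S2)] $\alpha<\alpha_0$, and for each $x$ there is a unit vector $e$, independent of $(\omega,t)$, such that $H$ depends on $M$ only through $Me$.
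\item[(S3)] $\alpha<\alpha_0$, and for each $x$ there is a symmetric matrix $B$, independent of $(\omega,t)$, such that $H$ depends on $M$ only through $B:M$.
\end{enumerate}
\end{assumption}

Unless stated otherwise, $C$ depends only on $n,m,\alpha,T,\lambda,K$, and on any parameter shown as a subscript.

\begin{theorem}[Schauder solvability and conditional estimate]\label{thm:main}
Under Assumptions~\ref{ass:basic} and~\ref{ass:structure}, equation~\eqref{eq:full} has a unique Schauder solution. For every $1<p<\infty$ and $t\in[0,T]$,
\begin{equation}\label{eq:main}
\E_t\sup_{t\le s\le T}\|u_s\|_{2+\alpha}^p\le C_p\,\E_t\Bigl[\|g\|_{2+\alpha}^p+\esssup_{t\le s\le T}\ff_s^p\Bigr]\qquad\text{a.s.}
\end{equation}
In particular, $\|u\|_{L^\infty_{\omega,t}C_x^{2+\alpha}}\le C\bigl(\|g\|_{L^\infty_\omega C_x^{2+\alpha}}+\|\ff\|_{L^\infty_{\omega,t}}\bigr)$.
\end{theorem}

Linear and semilinear equations satisfy (S1), with $\ff_t=\|f_t\|_\alpha$ in the linear case. Thus Theorem~\ref{thm:main} contains Theorems~2.3 and~8.2 of~\cite{LTY} under the same regularity hypotheses. When $n=1$, condition (S2) places no restriction on $H$.

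\begin{remark}\label{rem:p}
The value $p=1$ is not allowed. For $m=1$, $\gamma=1$, $H=0$, and spatially constant $g$, one has $u_0=\E[e^{W_T-T/2}g]$, which is not controlled by $\E|g|$.
\end{remark}

\begin{remark}
For periodic coefficients and bounded data, the theorem shows that $H(t,x,\J u)$ belongs to $L^\infty_{\omega,t}C_x^\alpha$. Treating this term as a forcing, one obtains the bounds on $v$ in~\cite[Theorem~2.9 and Corollary~2.10]{LTY} for~\eqref{eq:full} as well.
\end{remark}

\subsection{Limits of the Schauder theory}
For $\varepsilon>0$, consider Pucci's operator
\[
\M(M):=\max_{\varepsilon I\le A\le(1+\varepsilon)I}A:M=\varepsilon\tr M+\tr M^+.
\]
It is convex and uniformly elliptic, so a smooth deterministic terminal datum produces a $C^{2+\alpha}$ solution for some $\alpha>0$.

\begin{theorem}[Failure of the Evans--Krylov theorem]\label{thm:pucci}
Let $n\ge2$ and let $\varepsilon>0$ be sufficiently small. There is a terminal datum $g$, belonging to $L^\infty_\omega C_x^k$ for every $k$, such that
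\begin{equation}\label{eq:pucci}
-du=\M(D^2u)\,dt-v\cdot dW_t,\qquad u(T)=g,
\end{equation}
has no Schauder solution for any $\alpha\in(0,1)$.
\end{theorem}

Equation~\eqref{eq:pucci} satisfies Assumption~\ref{ass:basic}. Hence Assumption~\ref{ass:structure} can be neither dropped nor replaced by convexity. Linearity in the martingale integrand cannot be dropped either.

\begin{proposition}\label{prop:v}
Let $n=m=1$, $d\in\{0,1\}$, and $\alpha\in(0,1)$. There is no constant $C$ such that, for every $2\pi$-periodic $g\in L^\infty_\omega C_x^{2+\alpha}$, the equation
\begin{equation}\label{eq:v}
-du=\bigl[\partial_{xx}u+|\partial_x^dv|\bigr]dt-v\,dW_t,\qquad u(T)=g,
\end{equation}
has a periodic Schauder solution with $\|u\|_{L^\infty_{\omega,t}C_x^{2+\alpha}}\le C\|g\|_{L^\infty_\omega C_x^{2+\alpha}}$.
\end{proposition}

For $d=1$, equation~\eqref{eq:v} is the super-parabolic Bellman equation in which $\sigma\in[-1,1]$ is controlled.

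\begin{remark}
These results do not classify all structures. For example, we leave open the case $H(\partial_{11}u,\partial_{22}u)$ in the plane. We also do not determine the best $\alpha_0$. Some restriction is to be expected, since the Hessian need not be Lipschitz even for deterministic equations~\cite{CS}.
\end{remark}

\subsection{Proof strategy}
We follow the perturbative scheme of Safonov~\cite{Safonov} and Caffarelli~\cite{Caffarelli}. On a time interval of length $r^2$, the solution is compared with the solution $h$ of an equation whose coefficients do not depend on $x$ and which has $\sigma=\gamma=0$.

Under Assumption~\ref{ass:structure}, $h$ has $C^{2+\bar\alpha}$ estimates for some $\bar\alpha>\alpha$. In cases (S2) and (S3), the reason is that the second derivatives on which $H$ depends solve a scalar equation in divergence form. The coupling then shows that $u-h$ is affine on a ball of radius $r$, up to $r^{2+\alpha}$ times lower-order norms. Third differences annihilate the affine part, and~\eqref{eq:zygmund} closes the estimate. The linear theorem of~\cite{LTY} is used only to construct approximate solutions and to check their smoothness. Its constants do not enter~\eqref{eq:main}.

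\section{Auxiliary lemmas}\label{sec:aux}
\subsection{Characteristics and comparison}
Enlarge the probability space to carry an $n$-dimensional Brownian motion $\overline W$ independent of $W$. The symbol $\E_t$ still denotes conditioning on $\F_t$. A \emph{control} is a bounded process $(\mathsf c,\mathsf b,\eta)$ with values in $\R\times\R^n\times\R^{n\times n}$, predictable for the filtration of $(W,\overline W)$. Given a control and $(t,x)$, define
\begin{equation}\label{eq:char}
\begin{aligned}
dX_s&=\mathsf b_s\,ds+\sigma(s,X_s)\,dW_s+\eta_s\,d\overline W_s,&\quad X_t&=x,\\
d\Gamma_s&=\Gamma_s\bigl(\mathsf c_s\,ds+\gamma(s,X_s)\cdot dW_s\bigr),&\Gamma_t&=1.
\end{aligned}
\end{equation}
Set
\[
\mathcal L_s\phi:=\tfrac12\eta_s\eta_s^\top:D^2\phi+\mathsf b_s\cdot D\phi+\mathsf c_s\phi,
\qquad
\Phi(s,x,\zeta):=A:M-(\sigma\gamma)\cdot q+H(s,x,\zeta),
\]
and write $\Phi[u](s,x):=\Phi(s,x,\J u_s(x))$. Assumption~\ref{ass:basic} gives $\|\Phi[u](s)\|_\alpha\le C(\ff_s+\|u_s\|_{2+\alpha})$.

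The following identity is a form of the generalized It\^o--Wentzell formula; compare Yang and Tang~\cite[Theorem~3.1]{YangTang}. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:dynkin}
Under Assumption~\ref{ass:basic}, every Schauder solution satisfies, for every control, $x\in\R^n$, and $t\le\tau\le T$,
\begin{equation}\label{eq:dynkin}
u_t(x)=\E_t\Bigl[\Gamma_\tau u_\tau(X_\tau)+\int_t^\tau\Gamma_s\bigl(\Phi[u]-\mathcal L_su\bigr)(s,X_s)\,ds\Bigr].
\end{equation}
\end{lemma}

We will use delayed feedback controls. For a partition of $[t,\tau]$, let $\lfloor s\rfloor$ be the last partition point before $s$. A control given by a bounded predictable function of $(\omega,s,X_{\lfloor s\rfloor})$ is well defined, because~\eqref{eq:char} can be solved one interval at a time.

\begin{lemma}\label{lem:comparison}
Let $u,u'$ be Schauder solutions on $[t,\tau]$ of two equations satisfying Assumption~\ref{ass:basic}, with $(a,\sigma,\gamma)=(a',\sigma',\gamma')$ on $B_R$, where $R\le\infty$. Put
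\[
\begin{aligned}
\mathcal D&:=\sup_{B_R}|u_\tau-u'_\tau|+\int_t^\tau\sup_{y\in B_R}\bigl|(H-H')(s,y,\J u'_s(y))\bigr|\,ds,\\
\Lambda&:=\sup_s\bigl(\|u_s\|_{2+\alpha}+\|u'_s\|_{2+\alpha}\bigr)+\esssup_s(\ff_s+\ff'_s).
\end{aligned}
\]
Then, for $|x|<R$ and $p>1$,
\begin{equation}\label{eq:comparison}
|u_t(x)-u'_t(x)|\le C_p\Bigl\|\mathcal D+\frac{\Lambda}{R-|x|}\Bigr\|_{t,p}.
\end{equation}
In particular, Schauder solutions are unique and satisfy $\|u_t\|_\infty\le C_p\|\Xi_t\|_{t,p}$.
\end{lemma}

\begin{proof}
Let $\Phi^\epsilon$ be the mollification of $\Phi$ in $\zeta$. Then $|\Phi^\epsilon-\Phi|\le C\epsilon$, $|\partial_\zeta\Phi^\epsilon|\le C$, and $\partial_M\Phi^\epsilon\ge\lambda I$. With $\eta$ symmetric and positive, choose the delayed feedback
\[
\bigl(\mathsf c,\mathsf b,\tfrac12\eta\eta^\top\bigr)_s
=\int_0^1\partial_\zeta\Phi^\epsilon\bigl(s,y,\theta\J u_s(y)+(1-\theta)\J u'_s(y)\bigr)\,d\theta\Big|_{y=X_{\lfloor s\rfloor}}.
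\]
The function $\Phi[u]-\Phi[u']-\mathcal L_s(u-u')$ is $O(\epsilon)$ at $X_{\lfloor s\rfloor}$, and its $C^\alpha$ norm is at most $C\Lambda$. Its value at $X_s$ is therefore at most $C\epsilon+C\Lambda|X_s-X_{\lfloor s\rfloor}|^\alpha$.

Apply~\eqref{eq:dynkin} to $u$ and $u'$ with this same control process, and subtract. On the event that $X$ stays in $B_R$, the two pairs $(X,\Gamma)$ coincide. There the difference is bounded by $\mathcal D\sup_s\Gamma_s$, plus terms whose conditional expectations vanish as $\epsilon$ and the mesh tend to zero. The complementary event has conditional probability at most $C_q(R-|x|)^{-q}$ for every $q$, and on it the difference is at most $C\Lambda\sup_s(\Gamma_s+\Gamma'_s)$. All conditional moments of $\sup\Gamma$ and $\sup\Gamma'$ are bounded, so H\"older's inequality gives~\eqref{eq:comparison}.

Taking $R=\infty$ gives uniqueness of $u$, and hence of its martingale part. For the last bound, take $u'=0$ and $H'=H-H(\cdot,\cdot,0)$.
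\end{proof}

\subsection{Basic solvability results}
We call an equation satisfying Assumption~\ref{ass:basic} \emph{regular} if it has three properties. Its coefficients and data are periodic with a common period; $\Xi_0$ is bounded; and $H$ is smooth in $\zeta$, with each $\|\partial_\zeta^kH(t,\cdot,\zeta)\|_\alpha$ bounded uniformly in $(\omega,t)$ and locally uniformly in $\zeta$.

\begin{lemma}[Li--Tang--Ye {\cite[Theorem~2.3 and Lemma~3.4]{LTY}}]\label{lem:linear}
Let $H=b\cdot q+cz+f$, where $b,c,f\in L^\infty_{\omega,t}C^\alpha_x$, and let $g\in L^\infty_\omega C_x^{2+\alpha}$. Suppose that Assumption~\ref{ass:basic} holds and that all coefficients and data have a common period. Then~\eqref{eq:full} has a periodic bounded Schauder solution. Both $\|u\|_{L^\infty_{\omega,t}C_x^{2+\alpha}}$ and the $L^2_{\omega,t}H_x^1$ norm of $v$ over a period are bounded by the right-hand side of~\eqref{eq:LTY}, where $C$ also depends on the period.
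\end{lemma}

In~\cite{LTY} the period is $2\pi$; the general case follows by scaling. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:continuation}
Consider a regular equation. Suppose that the periodic bounded Schauder solutions of the equations with $\kappa H$ in place of $H$, $0\le\kappa\le1$, obey a common bound in $L^\infty_{\omega,t}C_x^{2+\alpha}$. Then the equation has a periodic bounded Schauder solution.
\end{lemma}

\begin{lemma}\label{lem:energy}
Suppose that $-dw=[G+\sigma:Dk+\gamma\cdot k]\,dt-k\cdot dW_t$ in $L^2(B_{2R})$, with $k\in L^2_{\omega,t}H^1(B_{2R})$. Then
\[
\E\int_0^T\|k_t\|_{H^1(B_R)}^2\,dt\le C_R\,\E\Bigl[\sup_t\|w_t\|_{C^2(B_{2R})}^2+\int_0^T\|G_t\|_{L^2(B_{2R})}^2\,dt\Bigr].
\]
\end{lemma}

Note that Assumptions~\ref{ass:basic} and~\ref{ass:structure} are preserved when $H$ is replaced by $\kappa H$.

\section{Estimates for the frozen model}\label{sec:frozen}
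Fix $\tau\le T$ and consider the regular equation
\begin{equation}\label{eq:model}
-dh=\bigl[A_0(s):D^2h+H_0(s,D^2h)\bigr]ds-k\cdot dW_s,\qquad h_\tau=\psi,
\end{equation}
where $A_0$ and $H_0$ do not depend on $x$ and satisfy Assumptions~\ref{ass:basic} and~\ref{ass:structure}. In this section, a random field is called \emph{smooth} if each of its spatial derivatives is bounded uniformly in all variables. We assume that $\psi$ is smooth, periodic, and $\F_\tau$-measurable.

\subsection{Pathwise representation and H\"older bounds}
When $\sigma=\gamma=0$, a linear BSPDE can be solved for each $\omega$ and then conditioned, as in Zhao~\cite[Lemma~3.1]{Zhao}.

\begin{lemma}\label{lem:pathwise}
Let $w$ be a smooth Schauder solution of
\[
-dw=\bigl[\tilde a:D^2w+\tilde b\cdot Dw+\tilde f\bigr]ds-k\cdot dW_s
\]
with smooth coefficients and $\tilde a\ge\lambda I$. For each $\omega$, let $\tilde w$ be the bounded solution of
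\[
\partial_s\tilde w+\tilde a:D^2\tilde w+\tilde b\cdot D\tilde w+\tilde f=0,\qquad\tilde w_\tau=w_\tau.
\]
Then $w_t=\E_t\tilde w_t$.
\end{lemma}

\begin{proof}
Solve the Lipschitz equation $dX=\tilde b(s,X)\,ds+\sqrt{2\tilde a(s,X)}\,d\overline W$ with $X_t=x$. Lemma~\ref{lem:dynkin} gives $w_t(x)=\E_t[w_\tau(X_\tau)+\int_t^\tau\tilde f(s,X_s)\,ds]$. Conditioning first on $\F_T$, the Feynman--Kac formula identifies the inner expectation with $\tilde w_t(x)$.
\end{proof}

\begin{lemma}\label{lem:nash}
Let $\hat a$ be a deterministic matrix field, not necessarily symmetric, with $\hat a\xi\cdot\xi\ge\lambda|\xi|^2$ and $|\hat a|\le K'$. There is $\alpha_0=\alpha_0(n,\lambda,K')\in(0,1)$ such that bounded solutions of $\partial_sw+\dv(\hat aDw)=0$ satisfy
\[
[w_t]_\beta\le C(\tau-t)^{(\alpha-\beta)/2}[w_\tau]_\alpha,\qquad 0<\alpha\le\beta\le\alpha_0,\quad t<\tau.
\]
\end{lemma}

\begin{proof}
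Normalize $[w_\tau]_\alpha=1$ and put $r=\sqrt{\tau-t}$. The fundamental solution has mass one and obeys a Gaussian upper bound~\cite{Aronson}. Hence
\[
|w_s(x)-w_\tau(x_0)|\le C(r+|x-x_0|)^\alpha,\qquad t\le s\le\tau.
\]
This gives the required bound on $|w_t(x)-w_t(x_0)|$ for $|x-x_0|\ge r/2$. It also bounds the oscillation of $w$ on $[t,\tau]\times B_r(x_0)$ by $Cr^\alpha$. For $|x-x_0|\le r/2$, Nash's interior H\"older estimate~\cite{Nash,Aronson} then gives $|w_t(x)-w_t(x_0)|\le Cr^\alpha(|x-x_0|/r)^{\alpha_0}$.
\end{proof}

The constant in Assumption~\ref{ass:structure} is this $\alpha_0$, with $K'=K^2+3K$. Set $\bar\alpha:=\alpha_0$ in cases (S2) and (S3), and $\bar\alpha:=(1+\alpha)/2$ in case (S1). In all cases $\bar\alpha>\alpha$.

\subsection{Solvability and improved regularity}
\begin{proposition}\label{prop:model}
Equation~\eqref{eq:model} has a periodic bounded Schauder solution. For $\beta\in\{\alpha,\bar\alpha\}$ and $t<\tau$,
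\begin{equation}\label{eq:model-estimate}
[D^2h_t]_\beta\le C(\tau-t)^{(\alpha-\beta)/2}\,\E_t[D^2\psi]_\alpha.
\end{equation}
\end{proposition}

\begin{proof}
We prove~\eqref{eq:model-estimate} for an arbitrary periodic bounded Schauder solution $h$. The case $\beta=\alpha$, together with Lemma~\ref{lem:comparison}, then provides the bound required in Lemma~\ref{lem:continuation}, and existence follows.

\smallskip\noindent\emph{Step 1: Smoothness.}
The quotient $\Delta_yh/|y|$ solves a linear equation with leading coefficient
\[
A_0+\int_0^1\partial_MH_0(s,D^2h+\theta\Delta_yD^2h)\,d\theta\ge\lambda I.
\]
This coefficient is bounded in $L^\infty_{\omega,t}C_x^\alpha$ uniformly in $y$. Lemma~\ref{lem:linear} gives $h\in L^\infty_{\omega,t}C_x^{3+\alpha}$ and $k\in L^2_{\omega,t}H_x^2$. Differentiating the equation and repeating the argument shows that $h$ is smooth and that all its derivatives are Schauder solutions of the differentiated equations.

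\smallskip\noindent\emph{Step 2: Reduction to the nonlinear term.}
Fix $\epsilon>0$, and put $\Psi:=[D^2\psi]_\alpha+\epsilon$ and $G_s:=H_0(s,D^2h_s)$. We claim that, for any constant $\mu\ge0$, the bound
\begin{equation}\label{eq:G}
[G_s]_\beta\le\mu(\tau-s)^{(\alpha-\beta)/2}\,\E_s\Psi\qquad\text{for a.e. }(\omega,s)
\end{equation}
implies
\begin{equation}\label{eq:G-conclusion}
[D^2h_t]_\beta\le C_1(1+\mu)(\tau-t)^{(\alpha-\beta)/2}\,\E_t\Psi,\qquad t<\tau,
\end{equation}
where $C_1=C_1(n,\lambda,K,\alpha)$.

Let $P_{t,s}$ denote convolution with the centered Gaussian of covariance $2\int_t^sA_0$. By Lemma~\ref{lem:pathwise},
\[
h_t=\E_t\Bigl[P_{t,\tau}\psi+\int_t^\tau P_{t,s}G_s\,ds\Bigr].
\]
Gaussian kernel bounds give $[D^2P_{t,\tau}\psi]_\beta\le C(\tau-t)^{(\alpha-\beta)/2}[D^2\psi]_\alpha$ and
\[
\|\Delta_y^3P_{t,s}G_s\|_\infty\le C[G_s]_\beta\,\varpi(s-t),\qquad
\varpi(\rho):=\min\bigl\{|y|^\beta,\ |y|^3\rho^{(\beta-3)/2}\bigr\}.
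\]
On the first half of $[t,\tau]$, use $\int_0^\infty\varpi\le C|y|^{2+\beta}$. On the second half, use $\varpi(\rho)\le|y|^{2+\beta}/\rho$. This yields
\[
\int_t^\tau\varpi(s-t)(\tau-s)^{(\alpha-\beta)/2}\,ds\le C|y|^{2+\beta}(\tau-t)^{(\alpha-\beta)/2},
\]
and the claim follows from~\eqref{eq:zygmund}.

\smallskip\noindent\emph{Step 3: Cases (S2) and (S3).}
In case (S2), write $H_0(s,M)=\mathsf H(s,Me)$ and put $\mathsf p:=D\mathsf H(s,D\partial_eh)$, so that $|\mathsf p|\le\sqrt2K$. For $w:=\partial_j\partial_eh$, $1\le j\le n$, we have
\[
\partial_e\partial_jG=\partial_e(\mathsf p\cdot Dw).
\]
In case (S3), write $H_0(s,M)=\mathsf H(s,B:M)$ with $|B|=1$. For $w:=B:D^2h$, we have
\[
B:D^2G=\dv\bigl(\mathsf H'(s,w)BDw\bigr).
\]
In both cases, therefore,
\[
-dw=\dv(\hat aDw)\,ds-\hat k\cdot dW_s,\qquad
\hat a=A_0+e\,\mathsf p^\top\quad\text{or}\quad\hat a=A_0+\mathsf H'B.
\]
The symmetric part of $\hat a$ is $A_0+\partial_MH_0(s,D^2h)\ge\lambda I$. Lemmas~\ref{lem:pathwise} and~\ref{lem:nash} give
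\[
[w_s]_\beta\le\E_s[\tilde w_s]_\beta\le C(\tau-s)^{(\alpha-\beta)/2}\,\E_s\Psi.
\]
Since $G_s$ is a Lipschitz function of these quantities $w$, the bound~\eqref{eq:G} holds with $\mu=C$.

\smallskip\noindent\emph{Step 4: Case (S1).}
Let $\mu'$ be the least constant such that $[D^2h_s]_\beta\le\mu'(\tau-s)^{(\alpha-\beta)/2}\E_s\Psi$ almost surely for each $s<\tau$. It is finite by Step 1, because $\Psi\ge\epsilon$. Then~\eqref{eq:G} holds with $\mu=\delta_0\mu'$, so $\mu'\le C_1(1+\delta_0\mu')$. We fix $\delta_0:=1/(2C_1)$ and obtain $\mu'\le2C_1$.

In all three cases, letting $\epsilon\downarrow0$ gives~\eqref{eq:model-estimate}.
\end{proof}

\section{Perturbation estimates for variable coefficients}\label{sec:perturb}
Throughout this section, $u$ is a periodic bounded Schauder solution of a regular equation satisfying Assumption~\ref{ass:structure}.

\subsection{Coupling with the frozen model}
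Fix $t<\tau\le T$ and $0<r\le1$ with $\tau-t\le r^2$. We freeze the coefficients at a point, which after a translation is the origin. Put
\[
Y_s:=\int_t^s\sigma(\rho,0)\,dW_\rho,\qquad
\phi(y):=u_\tau(Y_\tau+y),\qquad
\Phi_0(s,M):=\Phi\bigl(s,0,u_s(0),Du_s(0),M\bigr).
\]
Let $\psi$ be the spatial mollification of $\phi$ at scale $r^3$. Let $h$ solve~\eqref{eq:model} with $A_0(s)=A(s,0)$ and $H_0(s,M)=\Phi_0(s,M)-A_0(s):M$. Proposition~\ref{prop:model} applies, and $[D^2\psi]_\alpha\le[D^2u_\tau]_\alpha$. Finally, set
\[
\mathcal N:=\sup_{t\le s\le\tau}\|u_s\|_{C^2}+\Xi_t.
\]

\begin{lemma}\label{lem:coupling}
There is an affine function $L$ with $\F_t$-measurable coefficients such that, for $|\xi|\le r$ and $p>1$,
\[
|u_t(\xi)-h_t(\xi)-L(\xi)|\le C_p\,r^{2+\alpha}\|\mathcal N\|_{t,p}.
\]
\end{lemma}

\begin{proof}
Take a control with $\mathsf b=0$, $\mathsf c=0$, and $|\eta|\le C$; it is specified in Step 3. Let $(X,\Gamma)$ solve~\eqref{eq:char} with $X_t=\xi$. Define
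\[
Z_s:=\xi+\int_t^s\eta\,d\overline W,\qquad R:=X-Y-Z,\qquad
\Gamma^0_s:=1+\int_t^s\Gamma^0_\rho\,\gamma(\rho,0)\cdot dW_\rho.
\]
Thus $Z$ is the characteristic of the frozen model for the same control. We write $O(r^\kappa)$ for a process whose supremum over $[t,\tau]$ has $\|\cdot\|_{t,q}$ norm at most $C_qr^\kappa$ for every $q<\infty$. By the Burkholder--Davis--Gundy inequality, integration against $W$ turns $O(r^\kappa)$ into $O(r^{\kappa+1})$.

\smallskip\noindent\emph{Step 1: Expansion of the characteristics.}
The processes $X$, $Y$, $Z$, $\Gamma-1$, and $\Gamma^0-1$ are $O(r)$. Suppressing the time variable, we have
\[
\begin{aligned}
R&=\int_t^\cdot\bigl(\sigma(X)-\sigma(0)\bigr)dW,\\
\Gamma-\Gamma^0&=\int_t^\cdot\bigl(\gamma(X)-\gamma(0)\bigr)\cdot dW+\int_t^\cdot\bigl[(\Gamma-1)\gamma(X)-(\Gamma^0-1)\gamma(0)\bigr]\cdot dW.
\end{aligned}
\]
Hence $R$ and $\Gamma-\Gamma^0$ are $O(r^2)$. The last integrand equals $(\Gamma-\Gamma^0)\gamma(X)+(\Gamma^0-1)(\gamma(X)-\gamma(0))$, so it is $O(r^2)$ as well. Since $\sigma,\gamma\in C^{1+\alpha}$ and $X=Y+Z+O(r^2)$, Taylor's formula gives
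\begin{equation}\label{eq:expansion}
\begin{aligned}
R_\tau&=\int_t^\tau D\sigma(s,0)[Y_s+Z_s]\,dW_s+O(r^{2+\alpha}),\\
\Gamma_\tau&=\Gamma^0_\tau+\int_t^\tau D\gamma(s,0)[Y_s+Z_s]\cdot dW_s+O(r^{2+\alpha}).
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: The terminal terms.}
We have $u_\tau(X_\tau)=\phi(Z_\tau+R_\tau)$ and $\|\phi\|_{C^2}\le\mathcal N$. Also $\|\psi-\phi\|_\infty\le Cr^3\mathcal N$. Expanding $\phi$ at the origin, we find
\begin{equation}\label{eq:terminal}
\Gamma_\tau u_\tau(X_\tau)-\psi(Z_\tau)
=(\Gamma_\tau-1)\phi(0)+D\phi(0)\cdot\bigl[(\Gamma^0_\tau-1)Z_\tau+R_\tau\bigr]+\mathcal N\,O(r^3).
\end{equation}
For every bounded $(\F_s)$-predictable process $\chi$,
\begin{equation}\label{eq:filter}
\E[Z_s\mid\F_T]=\xi,\qquad
\E\Bigl[\int_t^\tau\chi_s(Z_s-\xi)\,dW_s\Bigm|\F_T\Bigr]=0.
\end{equation}
To see this, test against a variable in $L^2(\F_T)$, written as a constant plus $\int_0^T\vartheta\cdot dW$. The first identity follows from the orthogonality of $W$ and $\overline W$. The second follows from the It\^o isometry and the first.

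Insert~\eqref{eq:expansion} into~\eqref{eq:terminal} and condition on $\F_T$. The variables $\phi(0)$, $D\phi(0)$, $\Gamma^0$, and $Y$ are $\F_T$-measurable, so~\eqref{eq:filter} replaces $Z$ by $\xi$ in the principal terms. H\"older's inequality gives
\begin{equation}\label{eq:terminal-final}
\bigl|\E_t\bigl[\Gamma_\tau u_\tau(X_\tau)-\psi(Z_\tau)\bigr]-L(\xi)\bigr|\le C_p\,r^{2+\alpha}\|\mathcal N\|_{t,p},
\end{equation}
where
\[
\begin{aligned}
L(\xi):={}&\E_t\Bigl[\phi(0)\Bigl(\Gamma^0_\tau-1+\int_t^\tau D\gamma(s,0)[Y_s+\xi]\cdot dW_s\Bigr)\Bigr]\\
&+\E_t\Bigl[D\phi(0)\cdot\Bigl((\Gamma^0_\tau-1)\xi+\int_t^\tau D\sigma(s,0)[Y_s+\xi]\,dW_s\Bigr)\Bigr].
\end{aligned}
\]
This function is affine. It does not depend on $\eta$, so we are free to choose $\eta$ depending on $\xi$.

\smallskip\noindent\emph{Step 3: The running terms.}
Put $M_s:=D^2u_s(X_s)$ and $M'_s:=D^2h_s(Z_s)$. By Assumption~\ref{ass:basic}(i), (ii), the integrand in~\eqref{eq:dynkin} for $u$ equals
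\[
\Phi_0(s,M_s)-\tfrac12\eta_s\eta_s^\top:M_s+\mathcal N\,O(r^\alpha).
\]
The integrand for $h$ is exactly $\Phi_0(s,M'_s)-\frac12\eta_s\eta_s^\top:M'_s$. Choose the delayed feedback
\[
\tfrac12\eta_s\eta_s^\top=\int_0^1\partial_M\Phi_0\bigl(s,\theta D^2u_s(X_{\lfloor s\rfloor})+(1-\theta)D^2h_s(Z_{\lfloor s\rfloor})\bigr)\,d\theta.
\]
The two principal expressions would agree if $(X_s,Z_s)$ were replaced by $(X_{\lfloor s\rfloor},Z_{\lfloor s\rfloor})$. Since $u$ and $h$ are bounded in $C^{2+\alpha}$, the conditional mean of their absolute difference tends to zero with the mesh. The remaining error contributes at most $C_pr^{2+\alpha}\|\mathcal N\|_{t,p}$ after integration over $[t,\tau]$. Subtracting the two identities~\eqref{eq:dynkin} and using~\eqref{eq:terminal-final} completes the proof.
\end{proof}

\subsection{The a priori estimate}
\begin{proposition}\label{prop:apriori}
The solution $u$ satisfies~\eqref{eq:main}. The constant does not depend on the period, on the bound for $\Xi_0$, or on the higher derivatives of $H$.
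\end{proposition}

\begin{proof}
Fix $t_0$ and $1<q<p$. With suprema over $s\in[t_0,T]$, put
\[
U:=\sup_s\|u_s\|_{2+\alpha},\qquad V:=\sup_s\|u_s\|_{C^2},\qquad S:=\sup_s\|u_s\|_\infty,\qquad\Xi:=\Xi_{t_0}.
\]
Let $t\in[t_0,T)$, $0<\theta\le1/3$, and $y\ne0$, and set $r:=|y|/\theta$.

Suppose first that $r\le1$, and take $\tau=(t+r^2)\wedge T$. Apply Lemma~\ref{lem:coupling}, frozen at an arbitrary point $x$, with $\xi=0,y,2y,3y$. Since $\Delta_y^3L=0$,
\[
|\Delta_y^3u_t(x)|\le|\Delta_y^3h_t(0)|+C_q\theta^{-3}|y|^{2+\alpha}\|V+\Xi\|_{t,q}.
\]
If $\tau=t+r^2$, then~\eqref{eq:model-estimate} with $\beta=\bar\alpha$ gives $|\Delta_y^3h_t(0)|\le C\theta^{\bar\alpha-\alpha}|y|^{2+\alpha}\E_tU$. If $\tau=T$, then the case $\beta=\alpha$ gives $|\Delta_y^3h_t(0)|\le C|y|^{2+\alpha}\E_t\Xi$.

If instead $r>1$, then $|\Delta_y^3u_t(x)|\le8\theta^{-3}|y|^{2+\alpha}\|u_t\|_\infty$. Taking the supremum over a countable dense set of pairs $(x,y)$ and using~\eqref{eq:zygmund}, we obtain
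\[
\|u_t\|_{2+\alpha}\le C\theta^{\bar\alpha-\alpha}\|U\|_{t,q}+C_q\theta^{-3}\|V+\Xi\|_{t,q}.
\]
Take the supremum over rational $t$ and apply~\eqref{eq:doob}:
\[
\|U\|_{t_0,p}\le C_p\theta^{\bar\alpha-\alpha}\|U\|_{t_0,p}+C_p\theta^{-3}\|V+\Xi\|_{t_0,p}.
\]
Since $U$ is bounded, the first term on the right can be absorbed for small $\theta$. The interpolation inequality $V\le\epsilon U+C_\epsilon S$ then gives $\|U\|_{t_0,p}\le C_p\|S+\Xi\|_{t_0,p}$. Finally, Lemma~\ref{lem:comparison} and~\eqref{eq:doob} give $\|S\|_{t_0,p}\le C_p\|\Xi\|_{t_0,p}$.
\end{proof}

\section{Schauder solvability on the whole space}\label{sec:closure}
By Proposition~\ref{prop:apriori} and Lemma~\ref{lem:continuation}, Theorem~\ref{thm:main} holds for regular equations. We now approximate a general equation by regular ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness is part of Lemma~\ref{lem:comparison}. Choose a smooth periodic map $\pi:\R^n\to\R^n$ that equals the identity on $B_1$, and put $\pi_N(x):=N\pi(x/N)$. Let $\varrho_N$ be a mollifier in $\zeta$ at scale $1/N$. Define
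\[
\begin{gathered}
(a^N,\sigma^N,\gamma^N):=(a,\sigma,\gamma)(t,\pi_Nx),\qquad
g^N:=\mathbf1_{\{\|g\|_{2+\alpha}\le N\}}\,g\circ\pi_N,\\
H^N(t,x,\zeta):=\mathbf1_{\{\ff_t\le N\}}\,(\varrho_N*H)(t,\pi_Nx,\zeta).
\end{gathered}
\]
These equations are regular. Supremum norms, ellipticity, Lipschitz constants in $\zeta$, and Assumption~\ref{ass:structure} are preserved. Spatial H\"older norms increase at most by a fixed factor, and $\Xi^N_t\le C(\Xi_t+1/N)$. The solutions $(u^N,v^N)$ therefore satisfy
\begin{equation}\label{eq:uN}
\Bigl\|\sup_{s\ge t}\|u^N_s\|_{2+\alpha}\Bigr\|_{t,p}\le C_p\|\Xi_t+1/N\|_{t,p}.
\end{equation}
In particular, $\sup_t\|u_t^N\|_{2+\alpha}\le C\Xi^*$, where $\Xi^*:=\sup_t\|\Xi_0+1\|_{t,3/2}$. By~\eqref{eq:doob}, $\Xi^*\in L^2(\Omega)$.

Fix $\rho>0$ and let $N'\ge N\ge2\rho$. Apply Lemma~\ref{lem:comparison} with $R=N$, $\tau=T$, and $p=3/2$. We have $\Lambda\le C\Xi^*$ and $\mathcal D\le C\Xi^*(1/N+\mathbf1_{\{\Xi_0>N\}})$. By~\eqref{eq:doob},
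\[
\E\sup_{[0,T]\times B_\rho}|u^N-u^{N'}|^2\le C\,\E\Bigl[(\Xi^*)^2\bigl(N^{-2}+\mathbf1_{\{\Xi_0>N\}}\bigr)\Bigr]\longrightarrow0.
\]
Interpolation shows that $(u^N)$ is Cauchy in $L^2(\Omega;C([0,T];C^2(B_\rho)))$ for every $\rho$. Let $u$ be the limit. Then
\[
a^N:D^2u^N+H^N(t,x,\J u^N)\longrightarrow a:D^2u+H(t,x,\J u)\qquad\text{in }L^2(\Omega\times[0,T]\times B_\rho).
\]
Lemma~\ref{lem:energy}, applied to differences, shows that $v^N$ converges to some $v$ in $L^2_{\omega,t}H^1(B_\rho)$. We may thus pass to the limit in the equation. Lower semicontinuity of the H\"older norm and the conditional Fatou lemma turn~\eqref{eq:uN} into~\eqref{eq:main}.
\end{proof}

\section{Failure of the estimate for general convex equations}\label{sec:counter}
We first prove Theorem~\ref{thm:pucci}. It suffices to take $n=2$. Indeed, if $g$ depends only on $(x_1,x_2)$, then so does any Schauder solution, by uniqueness and translation invariance.

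Let $S_s$ be the solution operator of $\partial_sw=\M(D^2w)$ on $\R^2$. By the Evans--Krylov theorem for the Cauchy problem~\cite[Chapter~6]{Krylov}, there is $\alpha_1=\alpha_1(\varepsilon)\in(0,1)$ such that every $w\in C^{2+\alpha_1}(\R^2)$ gives a unique bounded classical solution, with
\begin{equation}\label{eq:EK}
\sup_{0\le s\le T}\|S_sw\|_{2+\alpha_1}\le C_\varepsilon\|w\|_{2+\alpha_1}.
\end{equation}
The operators $S_s$ commute with rigid motions and with parabolic scaling.

The construction repeats a cycle of three operations. The nearly degenerate flow turns a cubic into a kink. Averaging over rigid motions turns the kink back into the cubic, at a much smaller scale and with no loss in the size of the Hessian. A further average restores the quadratic part. Conditional expectation carries out both averages.

\subsection{One step of the cascade}
Write $\varepsilon=\ell^3$ and $\kappa:=\ell^{3/2}$, so that $\varepsilon=\kappa^2$. In this subsection, $C$ and $O(\cdot)$ involve absolute constants, and $\aff$ denotes an affine function that may change between occurrences. Put
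\[
P(y):=\tfrac12y_1^2y_2,\qquad Q(y):=-\frac{y_2^2}{2\kappa},\qquad\br y:=(1+|y|^2)^{1/2}.
\]
Let $\mathcal C(r)$ be the set of $w\in C^{2+\alpha_1}(\R^2)$ such that, for some affine function,
\[
\bigl|r^{-2}w(ry)-\aff(y)-Q(y)-P(y)\bigr|\le\kappa\br y^5,\qquad y\in\R^2.
\]
For $\bar y=(1,1)$ we have $\Delta^3_{\bar y}P=3$. Hence, for small $\ell$,
\begin{equation}\label{eq:lower}
|\Delta_{r\bar y}^3w(0)|\ge2r^2,\qquad w\in\mathcal C(r).
\end{equation}
Fix $\chi\in C_c^\infty(\R^2)$ equal to one on $B_1$, with $0\le\chi\le1$, and put $q_M(x):=\frac12(x^\top Mx)\chi(x)$.

\begin{lemma}\label{lem:step}
For each sufficiently small $\ell$ there is $r_*>0$ with the following property. If $r\le r_*$, $0\le s\le2r_*^2$, and $w\in\mathcal C(r)$, then there are a probability measure $\nu$ on the rigid motions of $\R^2$ and a symmetric matrix $M$, with $|M|\le C/\kappa$, such that
\[
\frac12\int(S_{r^2}w)\circ\Theta\,\nu(d\Theta)+\frac12S_sq_M\in\mathcal C(\ell^2r).
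\]
\end{lemma}

\begin{proof}
\emph{Step 1: The cubic produces a kink.}
Put $U(y):=r^{-2}w(ry)$ and $\varphi(z):=\frac12(z+\sqrt{z^2+\kappa^2})$. Then $0\le\varphi(z)-z^+\le\kappa/2$ and $0\le\varphi''\le1/(2\kappa)$. For $0\le\rho\le1$, let
\[
V(\rho,y):=\aff(y)+Q(y)+P(y)+\rho\varphi(y_2),
\]
with the affine function associated with $w$. Its Hessian is
\[
D^2V=\begin{pmatrix}y_2&y_1\\y_1&-k\end{pmatrix},\qquad
k=\frac1\kappa-\rho\varphi''(y_2)\in\Bigl[\frac1{2\kappa},\frac1\kappa\Bigr].
\]
Since $D^2V\le\operatorname{diag}(y_2+y_1^2/k,\,0)$, we have
\[
y_2^+\le\tr(D^2V)^+\le y_2^++2\kappa y_1^2.
\]
Moreover, $\varepsilon|\tr D^2V|\le\kappa^2|y_2|+\kappa$. Consequently,
\[
|\partial_\rho V-\M(D^2V)|\le C\kappa\br y^2.
\]
The operator $\M$ has Lipschitz constant at most $3$, and $|D^2\br y^5|\le C\br y^3$. Thus $V\pm\kappa e^{C\rho}\br y^5$ are a supersolution and a subsolution for a suitable $C$. They enclose $U$ at $\rho=0$ and tend to $\pm\infty$ at spatial infinity. The comparison principle gives
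\begin{equation}\label{eq:kink}
S_1U(y)=\aff(y)+Q(y)+y_2^++P(y)+O(\kappa\br y^5).
\end{equation}

\smallskip\noindent\emph{Step 2: A fixed family of averages.}
For a rotation $R$ and a probability density $\mu\in C_c^\infty(\R^2)$, put
\[
\mathcal A\phi(y):=\int\phi(Ry+z)\mu(z)\,dz.
\]
Let $\mathcal P$ be the span of the monomials of degrees three and four, equipped with a Euclidean norm. For smooth $\phi$, let $\mathsf j(\phi)\in\mathcal P$ be the corresponding part of its Taylor series at the origin.

For $\phi=y_2^+$, we have $\mathcal A\phi(y)=\Upsilon(e\cdot y)$, where $e=R^\top e_2$ and $\Upsilon''$ is the reflected second marginal of $\mu$. The first two derivatives of a smooth probability density at the origin can be prescribed arbitrarily. Hence $\mathsf j(\mathcal Ay_2^+)$ can be any real multiple of $(e\cdot y)^3$ or of $(e\cdot y)^4$, for any unit vector $e$. These powers span $\mathcal P$, so the convex hull of all attainable jets is $\mathcal P$. We can therefore fix finitely many operators $\mathcal A_i$, associated with pairs $(R_i,\mu_i)$ independent of $\ell$, such that
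\begin{equation}\label{eq:hull}
\operatorname{conv}\{\mathsf j(\mathcal A_iy_2^+)\}\ \text{contains the closed unit ball centered at }2P.
\end{equation}

\smallskip\noindent\emph{Step 3: Averaging restores the cubic.}
Put $Z(y):=\ell^{-1}S_1U(\ell y)$. By~\eqref{eq:kink},
\[
Z=\aff+\ell Q+y_2^++E,\qquad
|E(y)|\le\ell^2|P(y)|+C\kappa\ell^{-1}\br y^5\le C\ell^{1/2}\br y^5.
\]
Differentiating the densities $\mu_i$, we get $|\mathsf j(\mathcal A_iZ)-\mathsf j(\mathcal A_iy_2^+)|\le C\ell^{1/2}<1$. By~\eqref{eq:hull}, no hyperplane separates $2P$ from the points $\mathsf j(\mathcal A_iZ)$. Thus there are weights $p_i\ge0$ with sum one such that $\overline Z:=\sum_ip_i\mathcal A_iZ$ satisfies $\mathsf j(\overline Z)=2P$.

The derivatives of $\mathcal A_i(y_2^++E)$ of order at most five are bounded by $C\br y^5$. Using Taylor's formula for $|y|\le1$ and these bounds directly for $|y|\ge1$, we obtain on all of $\R^2$
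\[
\overline Z(y)=\aff(y)+\frac\ell2y^\top\overline My+2P(y)+O(|y|^5),\qquad
|\overline M|\le\frac1\kappa+\frac C\ell\le\frac C\kappa.
\]
Let $\nu$ be the law of the motion $x\mapsto R_ix+r\ell z$, where $i$ has law $(p_i)$ and, given $i$, the vector $z$ has density $\mu_i$. Then
\[
\overline w(x):=\int(S_{r^2}w)(\Theta x)\,\nu(d\Theta)=r^2\ell\,\overline Z\bigl(x/(r\ell)\bigr).
\]
With $r':=\ell^2r$, this gives
\begin{equation}\label{eq:averaged}
r'^{-2}\overline w(r'y)=\ell^{-3}\overline Z(\ell y)=\aff(y)+\tfrac12y^\top\overline My+2P(y)+O(\ell^2|y|^5).
\end{equation}
Since $\kappa=\ell^{3/2}$, the error is at most $\kappa\br y^5$ for small $\ell$.

\smallskip\noindent\emph{Step 4: Resetting the quadratic part.}
Take $M:=2D^2Q-\overline M$. By~\eqref{eq:EK} and the equation, $\|S_sq_M\|_{2+\alpha_1}\le C_\ell$ and $\|S_sq_M-q_M\|_\infty\le C_\ell s$. Interpolation gives $|D^2S_sq_M(0)-M|\le C_\ell s^{\alpha_1/3}$ for $s\le1$. Hence
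\[
\bigl|r'^{-2}S_sq_M(r'y)-\aff(y)-\tfrac12y^\top My\bigr|\le C_\ell\bigl(s^{\alpha_1/3}+r'^{\alpha_1}\bigr)\br y^3\le\kappa\br y^5
\]
if $r_*$ is small. Averaging this with~\eqref{eq:averaged} proves the lemma.
\end{proof}

\subsection{Counterexample for Pucci's operator}
\begin{proof}[Proof of Theorem~\ref{thm:pucci}]
\emph{Step 1: The deterministic sequence.}
Choose $r_0\le r_*$ with $2r_0^2\le T/4$. Put $r_j:=\ell^{2j}r_0$ and $s_j:=\sum_{i<j}r_i^2\le2r_0^2$. For large $\rho$, the function
\[
w_0(x):=r_0^2\,(Q+P)(x/r_0)\,\chi\bigl(x/(\rho r_0)\bigr)
\]
belongs to $C_c^\infty\cap\mathcal C(r_0)$. Lemma~\ref{lem:step} yields measures $\nu_j$ and functions $q_j=q_{M_j}$ such that
\begin{equation}\label{eq:recursion}
w_{j+1}:=\frac12\int(S_{r_j^2}w_j)\circ\Theta\,\nu_j(d\Theta)+\frac12S_{s_{j+1}}q_j\in\mathcal C(r_{j+1}).
\end{equation}
The sequence $(q_j)$ is bounded in every $C^k$.

\smallskip\noindent\emph{Step 2: The terminal datum.}
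Fix $N\ge1$ and $0<\delta\le T/(4N)$. Define
\[
t_j:=T-s_j-j\delta\ge T/2\quad(0\le j\le N),\qquad
t'_j:=t_{j+1}+\delta=t_j-r_j^2\quad(0\le j<N).
\]
For $j<N$, let $(\iota_j,\Theta_j)$ be a function of $W_{t'_j}-W_{t_{j+1}}$ such that $\iota_j$ is uniform on $\{0,1\}$, $\Theta_j$ has law $\nu_j$, and the two are independent. Set
\[
G_0:=w_0,\qquad
G_{j+1}:=\begin{cases}G_j\circ\Theta_j,&\iota_j=1,\\q_j,&\iota_j=0.\end{cases}
\]
Each realization of $G_N$ is one of $w_0,q_0,q_1,\dots$ composed with a rigid motion. It is therefore bounded in every $C^k$, uniformly in $N$ and $\delta$.

Let $\mathbf N$ be $\F_{T/2}$-measurable, with $\mathbb P(\mathbf N=N)=6/(\pi N)^2$. On $\{\mathbf N=N\}$, define $g:=G_N$, constructed with a value $\delta=\delta_N$ that is chosen in Step 4.

\smallskip\noindent\emph{Step 3: Any solution follows the recursion.}
Suppose that $u$ is a Schauder solution of~\eqref{eq:pucci}. Decreasing $\alpha$, we may assume $\alpha\le\alpha_1$. Put $b_t:=1+\|\sup_s\|u_s\|_{2+\alpha}\|_{t,2}$, so that $\|b_{t'}\|_{t,2}\le b_t$ for $t\le t'$.

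Fix $N$ and $j\le N$. Let $E\in\F_{t_j}$, and let $\Theta$ be an $\F_{t_j}$-measurable rigid motion with $g=G_j\circ\Theta$ on $E$. We claim that
\begin{equation}\label{eq:follow}
\|u_{t_j}-w_j\circ\Theta\|_\infty\le C_j\,\delta\,b_{t_j}\qquad\text{on }E,
\end{equation}
where $C_j$ does not depend on $u$, $N$, or $\delta$. This is clear for $j=0$. Assume it for $j$, and let $E,\Theta$ be as above with $j+1$ in place of $j$.

On $E\cap\{\iota_j=1\}$, we have $g=G_j\circ\Theta_j\circ\Theta$, so the induction hypothesis applies at time $t_j$. The field $(S_{t_j-s}w_j)\circ\Theta_j\circ\Theta$ is adapted on $[t'_j,t_j]$ and solves the BSPDE there with $v=0$. The event belongs to $\F_{t'_j}$, so Lemma~\ref{lem:comparison} with $R=\infty$ and $p=2$ gives, on this event,
\[
\|u_{t'_j}-(S_{r_j^2}w_j)\circ\Theta_j\circ\Theta\|_\infty\le CC_j\,\delta\,b_{t'_j}.
\]
On $E\cap\{\iota_j=0\}$, the same lemma gives $u_{t'_j}=(S_{s_{j+1}+j\delta}\,q_j)\circ\Theta$. This differs from $(S_{s_{j+1}}q_j)\circ\Theta$ by at most $C_\ell j\delta$. Finally, the equation itself gives
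\[
\|u_{t_{j+1}}-\E_{t_{j+1}}u_{t'_j}\|_\infty\le C\delta\,b_{t_{j+1}}.
\]
Since $(\iota_j,\Theta_j)$ is independent of $\F_{t_{j+1}}$, these bounds and~\eqref{eq:recursion} prove~\eqref{eq:follow} for $j+1$.

\smallskip\noindent\emph{Step 4: Contradiction.}
Choose $\delta_N\le T/(4N)$ with $C_N\delta_N\le r_N^3$. Apply~\eqref{eq:follow} with $j=N$, $E=\{\mathbf N=N\}$, and $\Theta$ the identity. By~\eqref{eq:lower}, on $E$,
\[
2r_N^2\le|\Delta^3_{r_N\bar y}u_{t_N}(0)|+8r_N^3b_{t_N}\le Cr_N^{2+\alpha}\,b_{t_N}.
\]
Thus $\E\,b_{t_N}^2\ge cN^{-2}r_N^{-2\alpha}\to\infty$. This is impossible, because $\E\,b_t^2$ is bounded in $t$.
\end{proof}

\subsection{Counterexample for the martingale integrand}
\begin{proof}[Proof of Proposition~\ref{prop:v}]
Let $\phi=\sin$ if $d=0$ and $\phi=\cos$ if $d=1$. For small $\delta$, put $t_0:=T-\delta$ and $\xi_t:=\delta^{-1/2}(W_t-W_{t_0})$. On $[t_0,T]$, equation~\eqref{eq:v} with terminal datum $\xi_T\phi$ has the explicit solution
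\[
u^0_t=\xi_te^{t-T}\phi+\delta^{-1/2}\int_t^Te^{s-T}e^{(s-t)\partial_{xx}}|\sin|\,ds,\qquad
v^0_t=\delta^{-1/2}e^{t-T}\phi.
\]
As $\delta\downarrow0$, the deterministic function $\delta^{-1}u^0_{t_0}(\sqrt\delta\,y)$ converges pointwise to $\int_0^1(e^{s\partial_{yy}}|\cdot|)(y)\,ds$. This limit is even, nonconstant, and of linear growth, so it is not a polynomial. Hence there are $y,y_0\in\R$ and $c>0$ such that
\begin{equation}\label{eq:v-lower}
|\Delta^3_{\sqrt\delta\,y}u^0_{t_0}(\sqrt\delta\,y_0)|\ge c\delta\qquad\text{for all small }\delta.
\end{equation}

Suppose that the estimate holds. Let $(u,v)$ be the solution with $g=\xi_T\mathbf1_{\{|\xi_T|\le L\}}\phi$, where $L=\log(1/\delta)$. The difference $(w,k):=(u-u^0,v-v^0)$ satisfies
\[
-dw=[\partial_{xx}w+\vartheta\,\partial_x^dk]\,dt-k\,dW_t,\qquad|\vartheta|\le1.
\]
With $L^2$ norms and products over one period, Young's inequality gives
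\[
2\langle w-\partial_{xx}w,\ \partial_{xx}w+\vartheta\,\partial_x^dk\rangle\le\|w\|_{L^2}^2+\|k\|_{H^1}^2.
\]
It\^o's formula for $\|w\|_{H^1}^2$, Gronwall's lemma, and Sobolev embedding therefore yield
\[
\E\|w_{t_0}\|_\infty^2\le C\,\E\bigl[\xi_T^2\mathbf1_{\{|\xi_T|>L\}}\bigr]=o(\delta^2).
\]
Together with~\eqref{eq:v-lower}, this gives $c\delta\le CL\delta^{1+\alpha/2}+o(\delta)$, which is false for small $\delta$.
\end{proof}

\section{Application to stochastic HJB equations}\label{sec:hjb}
Let $\mathcal U$ be the set of processes $\theta$ that take values in a compact metric space and are predictable for the filtration of $(W,\overline W)$. Consider the state equation
\[
dX_s=b^{\theta_s}(s,X_s)\,ds+\sigma(s,X_s)\,dW_s+\overline\sigma^{\theta_s}(s,X_s)\,d\overline W_s,\qquad X_t=x,
\]
and the cost
\[
J(t,x;\theta):=\E_t\Bigl[g(X_T)+\int_t^Tf^{\theta_s}(s,X_s)\,ds\Bigr].
\]
In contrast to~\cite[Section~8]{LTY}, the coefficient $\overline\sigma$ is controlled. With $A^\theta:=\frac12\overline\sigma^\theta(\overline\sigma^\theta)^\top$, the HJB equation is
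\begin{equation}\label{eq:hjb}
-du=\Bigl[\tfrac12\sigma\sigma^\top:D^2u+\sigma:Dv+\inf_\theta\mathcal H^\theta[u]\Bigr]dt-v\cdot dW_t,\qquad u(T)=g,
\end{equation}
where $\mathcal H^\theta[u]:=A^\theta:D^2u+b^\theta\cdot Du+f^\theta$.

\begin{assumption}\label{ass:hjb}
The coefficients are $(\F_s)$-predictable and continuous in $\theta$. The fields $b^\theta$, $\overline\sigma^\theta$ are bounded and Lipschitz in $x$, and $\sigma$ is bounded in $C^{1+\alpha}$, all with a common deterministic constant. Moreover, $A^\theta\ge\lambda I$, and $\Xi_0\in L^2(\Omega)$ with $\ff_t:=\sup_\theta\|f^\theta_t\|_\alpha$. Finally, one of the following holds.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Only the first row of $\overline\sigma^\theta$ depends on $\theta$.
\item $\overline\sigma^\theta(t,x)=\varsigma^\theta(t,x)\Sigma(x)$, with $\varsigma^\theta$ scalar and $\Sigma$ deterministic.
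\end{enumerate}
\end{assumption}

In case (i), the idiosyncratic volatility of one state variable is controlled, together with its correlations with the others. In case (ii), the overall intensity of the idiosyncratic noise is controlled. The drift may be controlled in every coordinate.

\begin{theorem}\label{thm:hjb}
Suppose that Assumption~\ref{ass:hjb} holds and that $\alpha$ is smaller than a positive constant depending only on $n$, $\lambda$, and the coefficient bounds. Then~\eqref{eq:hjb} has a unique Schauder solution. It satisfies~\eqref{eq:main}, and
\[
u_t(x)=\operatorname*{ess\,inf}_{\theta\in\mathcal U}J(t,x;\theta).
\]
\end{theorem}

\begin{proof}
Fix a control value $\theta_0$, and put
\[
a:=\tfrac12\sigma\sigma^\top+A^{\theta_0},\qquad
H:=\inf_\theta\bigl\{(A^\theta-A^{\theta_0}):M+b^\theta\cdot q+f^\theta\bigr\}.
\]
The infimum can be taken over a countable dense set, and Assumption~\ref{ass:basic} holds. In case (i), the entries $(A^\theta-A^{\theta_0})^{ij}$ vanish for $i,j\ge2$, so (S2) holds with $e=e_1$. In case (ii), (S3) holds with $B=\Sigma\Sigma^\top$. Theorem~\ref{thm:main} gives the solution and the estimate.

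For $\theta\in\mathcal U$, apply Lemma~\ref{lem:dynkin} with $\mathsf c=0$, $\mathsf b_s=b^{\theta_s}(s,X_s)$, and $\eta_s=\overline\sigma^{\theta_s}(s,X_s)$. This gives
\[
J(t,x;\theta)-u_t(x)=\E_t\int_t^T\Bigl(\mathcal H^{\theta_s}[u]-\inf_{\theta'}\mathcal H^{\theta'}[u]\Bigr)(s,X_s)\,ds\ge0.
\]
Now let $\theta_s$ be the first element of the countable dense set that attains the infimum at $(s,X_{\lfloor s\rfloor})$ up to $\epsilon$. The integrand is then at most $\epsilon+C(\ff_s+\|u_s\|_{2+\alpha})|X_s-X_{\lfloor s\rfloor}|^\alpha$. Letting $\epsilon$ and the mesh tend to zero identifies $u$ with the value function.
\end{proof}

By Theorem~\ref{thm:pucci}, this regularity can fail when the full covariance matrix of two state variables is controlled. By Proposition~\ref{prop:v}, the uniform estimate can fail when $\sigma$ is controlled.

\appendix
\section{Proofs of auxiliary lemmas}\label{app}
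\begin{proof}[Proof of Lemma~\ref{lem:dynkin}]
Fix the control, and let $(X^x,\Gamma^x)$ be the solution of~\eqref{eq:char} starting from $x$. Since $\sigma\in C^{1+\alpha}$ and the control does not depend on $x$, the maps $x\mapsto X^x_s$ form a flow of $C^1$ diffeomorphisms~\cite[Theorem~4.6.5]{Kunita}. The Jacobian determinant solves a scalar linear equation with bounded coefficients, so its negative moments are bounded uniformly in $x$. By Cauchy--Schwarz and a change of variables, every random field $\phi$ satisfies
\begin{equation}\label{eq:jacobian}
\E\int_{B_\rho}\int_t^T\Gamma^x_s\,|\phi(s,X_s^x)|\,ds\,dx\le C\,\|\phi\|_{L^2(\Omega\times[0,T]\times\R^n)},
\end{equation}
where $C$ depends on $\rho$ and on the bound for the control.

Let a superscript $\epsilon$ denote spatial mollification, and put $G:=a:D^2u+H(t,x,\J u)$. Then
\[
-du^\epsilon=\bigl[G^\epsilon+\mathcal R^\epsilon+\sigma:Dv^\epsilon+\gamma\cdot v^\epsilon\bigr]ds-v^\epsilon\cdot dW_s,
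\]
where $\mathcal R^\epsilon:=(\sigma:Dv+\gamma\cdot v)^\epsilon-\sigma:Dv^\epsilon-\gamma\cdot v^\epsilon$ tends to zero in $L^2(\Omega\times[0,T]\times B_R)$ for every $R$.

Apply the classical It\^o--Wentzell formula~\cite[Theorem~3.3.1]{Kunita} to $u^\epsilon_s(X_s)$ and multiply by $\Gamma_s$. The covariation of $u^\epsilon$ with $X$ cancels $\sigma:Dv^\epsilon$. The covariation with $\Gamma$ equals $\Gamma\gamma\cdot(v^\epsilon+\sigma^\top Du^\epsilon)\,ds$ and cancels $\gamma\cdot v^\epsilon$. The drift of $\Gamma_su^\epsilon_s(X_s)$ is therefore
\[
-\Gamma_s\Bigl[G^\epsilon+\mathcal R^\epsilon-\tfrac12\sigma\sigma^\top:D^2u^\epsilon-(\sigma\gamma)\cdot Du^\epsilon-\mathcal L_su^\epsilon\Bigr](s,X_s).
\]
Stop at the exit time of $X$ from $B_R$. The stopped stochastic integrals are martingales, because the square roots of their quadratic variations are integrable by Cauchy--Schwarz. Take $\E_t$ and let $\epsilon\downarrow0$. The term $\mathcal R^\epsilon$ vanishes in $L^1(\Omega\times B_\rho)$ by~\eqref{eq:jacobian}, and the other terms converge by dominated convergence. Letting $R\to\infty$ gives~\eqref{eq:dynkin} for almost every $x$. Both sides are continuous in $x$ with values in $L^1(\Omega)$, so the identity holds for every $x$.
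\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:continuation}]
Lemma~\ref{lem:linear} gives a solution for $\kappa=0$. Let $u$ be a solution for some $\kappa$, and let $\kappa'=\kappa+\delta\le1$. For periodic $w\in L^\infty_{\omega,t}C_x^{2+\alpha}$, put
\[
\mathcal Q(w):=\kappa'H(\J u+\J w)-\kappa H(\J u)-\kappa\,\partial_\zeta H(\J u)\cdot\J w.
\]
Let $\overline w$ solve the linear equation
\[
-d\overline w=\bigl[a:D^2\overline w+\kappa\,\partial_\zeta H(\J u)\cdot\J\overline w+\sigma:Dk+\gamma\cdot k+\mathcal Q(w)\bigr]dt-k\cdot dW_t,\qquad\overline w_T=0.
\]
This equation is super-parabolic by Assumption~\ref{ass:basic}(iii). Its coefficients are bounded in $L^\infty_{\omega,t}C_x^\alpha$ in terms of the common a priori bound. Write $\|\cdot\|$ for the norm of $L^\infty_{\omega,t}C_x^{2+\alpha}$. Regularity of $H$ and Lemma~\ref{lem:linear} give, for $\|w\|,\|w'\|\le1$,
\[
\|\overline0\|\le C'\delta,\qquad
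\|\overline w-\overline{w'}\|\le C'\bigl(\delta+\|w\|+\|w'\|\bigr)\|w-w'\|,
\]
where $\overline0$ is the image of $w=0$ and $C'$ does not depend on $\kappa$. For $\delta$ below a threshold independent of $\kappa$, the map $w\mapsto\overline w$ is a contraction of the closed ball of radius $2C'\delta$. If $w$ is its fixed point, then $u+w$ is a solution for $\kappa'$. Finitely many steps reach $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Take $\chi\in C_c^\infty(B_{2R})$ equal to one on $B_R$. It\^o's formula for $\int\chi^2(w^2+|Dw|^2)\,dx$ gives
\[
\begin{aligned}
\E\int_0^T\!\!\int\chi^2\bigl(|k|^2+|Dk|^2\bigr)
\le{}&\E\int\chi^2\bigl(w_T^2+|Dw_T|^2\bigr)\\
&+2\,\E\int_0^T\!\!\int\bigl(\chi^2w-\dv(\chi^2Dw)\bigr)\bigl(G+\sigma:Dk+\gamma\cdot k\bigr).
\end{aligned}
\]
The first factor in the last integral is at most $C_R|\chi|\,\|w_t\|_{C^2(B_{2R})}$ in absolute value. Young's inequality absorbs the terms containing $k$ and $Dk$.
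\end{proof}

\end{document}
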